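\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\tX}{\widetilde X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\mult}{mult}

\title{The multiplicity of relatively generic normal surface singularities}
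\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagy gave a lower bound for the multiplicity of a normal surface singularity which is generic relative to a fixed subsingularity, and expected it to be an equality. We prove that it counts every base point outside the fixed part exactly, and that equality can fail on the fixed part. We also give an upper bound computed from the same cohomological data. For every $m$ we construct subsingularities with identical data for which the bounds are $14m$ and $15m$, and every value from one to the other occurs. Our positive results, including formulae for the geometric genus and the maximal ideal cycle, hold for arbitrary links and relative to an arbitrary fixed cycle.
\end{abstract}

\maketitle

\section{Introduction}

The resolution graph of a normal surface singularity usually determines neither its geometric genus nor its multiplicity. When the link is a rational homology sphere, Nagy and N\'emethi computed both invariants for the generic analytic structure \cite{NN2,NNM}.

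For the same class of links Nagy developed a relative theory \cite{N1}. One prescribes the analytic type $\tX_1$ of a subgraph and the cuts, that is, the curve germs in which the other exceptional curves meet $\tX_1$. The rest of the structure is generic. He expressed $p_g$ and the maximal ideal cycle $Z_{max}$ through the graph and the numbers $h^1(\cO_{\tX_1}(-l))$. Assuming that $\cO(-Z_{max})$ is base point free on $\tX_1$, he also counted its base points on the whole resolution. For the multiplicity one needs, in addition, the length $t_p$ of each base point $p\in E_v$. He proved $t_p\ge t_v$ for an explicit integer $t_v$, and expected the resulting bound \cite[Theorem D]{N1} to be sharp. Whether $t_p=t_v$ always holds is Question 1.0.2 of \cite{N2}.

We settle this question. The answer is yes outside the fixed subgraph, and no in general on it.

\medskip

We allow an arbitrary resolution graph $\cT$, with loops and curves of any genus, and we fix the analytic structure of an arbitrary cycle $Y\geq 0$. Put
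\[
W=Y-Y_{red}.
\]
In the setting of \cite{N1}, $W$ is a very large cycle on the fixed subgraph and may be replaced by $\tX_1$ in all statements. A line bundle is \emph{natural} if some positive power of it is $\cO(l)$ for an integral cycle $l$. For such a bundle, with $c_1(\cL)=-l'$, set
\[
\chi_W(\cL)=\chi(l')-h^1(W,\cL),\qquad \chi_W(l)=\chi_W(\cO(-l)).
\]
These numbers do not change under deformations fixing $Y$. In Theorems A, B and C the resolution $\tX$ is relatively generic with respect to $Y$ (Definition \ref{def:gen}).

\begin{main}
1) Let $\cL$ be natural, with $c_1(\cL)=-l'$, and not of the form $\cO(l)$ with $l\ge0$. Then
\[
h^1(\tX,\cL)=\chi(l')-\min_{l\ge0}\chi_W(\cL(-l)),
\]
and the fixed part of $\cL$ is the largest cycle at which the minimum is attained.

2) We have $p_g=1-\min_{l\ge E}\chi_W(l)$, and $Z_{max}$ is the largest cycle at which this minimum is attained.
\end{main}

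If $F$ is the fixed part of $\cL$, we call $\cL(-F)$ its \emph{mobile part}. A natural line bundle is \emph{admissible} if it is nontrivial and has no fixed components. For an admissible $\cL$ and a vertex $v$ we make three definitions.
\begin{itemize}
\item $t_v$ is the largest $E_v$-coefficient of a cycle $A\ge0$ with $\chi_W(\cL(-A))=\chi_W(\cL)+1$. If there is no such cycle, $t_v=0$. This is Nagy's number.
\item $\cL$ \emph{satisfies} $(*_v)$ if $t_v>0$ and $\deg\cL|_{E_v}>0$.
\item $t_v^+$ is the least $j\ge0$ such that $E_v$ is not a fixed component of $\cL(-jE_v)$ and the mobile part of $\cL(-jE_v)$ does not satisfy $(*_v)$.
\end{itemize}
By Theorem A, all three are determined by the graph and $\chi_W$. A base point of $\cL$ is \emph{inherited} if it is a base point of $\cL|_W$, and \emph{new} otherwise.

\begin{main}
Let $\cL$ be admissible and let $p$ be a new base point of $\cL$.

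1) The point $p$ lies on only one curve $E_v$, and $\cL$ satisfies $(*_v)$. The base ideal at $p$ is $(x^{t_p},y)$ in suitable coordinates with $E_v=\{x=0\}$.

2) We have $t_v\le t_p\le t_v^+$.

3) If $E_v\not\subset|W|$, then $t_p=t_v$.

Conversely, if $\cL$ satisfies $(*_v)$ and has no inherited base point on $E_v$, then it has exactly $\deg\cL|_{E_v}$ base points on $E_v$.
\end{main}

\begin{main}
Assume that $\cO_W(-Z_{max})$ has no base points, and compute $t_v,t_v^+$ for $\cO(-Z_{max})$. Put $\bar t_v=t_v^+$ if $E_v\subset|W|$, and $\bar t_v=t_v$ otherwise. Then
\[
-Z_{max}^2-\sum_v t_v\,(Z_{max},E_v)\ \le\ \mult(X,o)\ \le\ -Z_{max}^2-\sum_v\bar t_v\,(Z_{max},E_v)\ \le\ -2Z_{max}^2 .
\]
In particular, the lower bound is the multiplicity if no $E_v\subset |W|$ satisfies $(*_v)$.
\end{main}

The hypothesis is that of \cite{N1}. On $|W|$ we obtain bounds rather than a formula, and the next theorem shows that this cannot be avoided.

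\begin{main}
For every $m\ge1$ there is a star-shaped rational homology sphere graph $\cT$, with a subgraph $\cT_1$ obtained by deleting one end vertex, which has the following property. For each $0\le j\le m$ one can choose an analytic type $\tX_1$ on $\cT_1$ and a cut so that:

1) the numbers $h^1(\cO_{\tX_1}(l'))$, $l'\in L'(\cT)$, do not depend on $j$;

2) $\cO_{\tX_1}(-Z_{max})$ has no base points, and the lower and upper bounds of Theorem C are $14m$ and $15m$;

3) the relatively generic singularity has multiplicity $14m+j$.
\end{main}

Thus Nagy's bound can miss the multiplicity by an arbitrarily large amount. Moreover, no formula in terms of the graph and the cohomology numbers of restricted natural line bundles on $\tX_1$ exists. The smallest example has $11$ vertices and multiplicity $15$ instead of $14$. The failure persists for generic cuts (Remark \ref{rem:cuts}).

\subsection{The method and its sources}
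On a relatively generic resolution, sections of natural line bundles survive every deformation which fixes $Y$. This principle is used in \cite{NN2,N1}, together with Abel maps. We express it instead by the vanishing of the classical first order obstruction, the derivative of a section along a cocycle of vector fields (compare \cite{Wh}, and the Petri map of Brill--Noether theory). No induction on the graph is then needed. The passage from bundles without fixed components to the minimum formulae follows \cite{NN1,N1}.

For base points we compute the velocity with which they move. If $t_p>t_v$, then two bundles with different $E_v$-coefficients share the base point $p$, and they must give it the same velocity. Outside $|W|$ we can deform near $p$ itself, and a local computation excludes this. On $|W|$ the deformation takes place elsewhere, and the moduli of the fixed part can compensate for the difference of the coefficients. The examples are built on this observation.

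\subsection{Structure of the article}
Section 2 fixes notation. Section 3 defines relatively generic structures and derives their first order properties. Sections 4, 5, 6 and 7 prove Theorems A, B, C and D respectively.

\section{Preliminaries}

\subsection{The resolution}
Let $\tX\to(X,o)$ be a resolution of a complex normal surface singularity whose exceptional curve $E=\sum_v E_v$ has simple normal crossings. We regard $\tX$ as a germ along $E$, and call the singular points of $E$ nodes. Let $L$ be the lattice of cycles and $L'\subset L\otimes\mathbb Q$ its dual. We write $l_v$ for the $E_v$-coefficient of $l$, and $|l|$ for its support. Put $\chi(l')=-(l',l'+K)/2$, where $K$ is the canonical class. Cycles are integral unless stated otherwise.

\subsection{Analytic invariants}
We use the following standard facts.
\begin{enumerate}
\item[(F1)] Coherent sheaves on $\tX$ have $H^2=0$, and $H^1=0$ if their support contains no $E_v$. Hence a morphism which is onto at the general point of every $E_v$ is onto on $H^1$.
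\item[(F2)] The map $H^1(\cL(-l))\to H^1(\cL)$ is zero if all coefficients of $l$ are large (theorem on formal functions).
\item[(F3)] $H^1(\cL)=0$ if $\deg\cL|_{E_v}\ge(K,E_v)$ for all $v$ \cite{La2}. Hence $\cL$ is globally generated once all its degrees exceed a bound depending only on $\cT$.
\end{enumerate}
For $c_1(\cL)=-l'$ put $\fh(\cL)=\chi(l')-h^1(\tX,\cL)$. Riemann--Roch on a cycle $l\ge 0$ and (F1) give
\begin{equation}\label{eq:h}
\dim H^0(\cL)/H^0(\cL(-l))=\fh(\cL(-l))-\fh(\cL),\qquad \fh(\cL)\le\chi_W(\cL).
\end{equation}
Suppose that every base point $p$ of $\cO(-Z_{max})$ has base ideal $(x^{t_p},y)$. Wagreich's theorem \cite{Wg}, applied after $t_p$ blow ups over each $p$, gives
\begin{equation}\label{eq:mult}
\mult(X,o)=-Z_{max}^2+\sum_pt_p .
\end{equation}

\subsection{Differentiating sections}
Let $\cL$ be natural, with $l'=-c_1(\cL)=\sum a_vE_v$. We call the $a_v$ the \emph{coefficients} of $\cL$. If $\cL$ is admissible, then $l'\neq0$ and $(l',E_v)\le0$ for all $v$, so all coefficients are positive.

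Fix an isomorphism $\cL^n\cong\cO(-nl')$. Near a node with $E_v=\{x=0\}$ and $E_w=\{y=0\}$ there is a generator $\be$ of $\cL$ with $\be^n=x^{na_v}y^{na_w}$. At a smooth point of $E$ the same holds with $a_w=0$. For a vector field $\xi$ tangent to $E$ put
\[
\nabla_\xi(s\be)=\Big(\xi(s)+a_v\frac{\xi(x)}x\,s+a_w\frac{\xi(y)}y\,s\Big)\be .
\]
This is globally defined, since it is the unique connection inducing ordinary differentiation on $\cO(-nl')$. It preserves $\cL(-Z)$, so it acts on $\cL|_Z$ for every cycle $Z>0$. We also allow $Z=\tX$, with all $Z_v=\infty$.

Let $\Theta$ be the tangent sheaf of $\tX$, and put
\[
\cF=\Theta(-W-E).
\]
A section $f\in H^0(Z,\cL)$ defines an $\cO$-linear map $\nabla f\colon\cF\to\cO(-W)\cdot\cL|_Z$, $\xi\mapsto\nabla_\xi f$. At a general point of $E_v$ we have
\begin{equation}\label{eq:onto}
\nabla_{x^{W_v+1}\partial_x}(s\be)=x^{W_v}(a_vs+xs_x)\be .
\end{equation}
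So $\nabla f$ is onto there if $a_v\ne0$ and $f|_{E_v}\ne0$.

\section{Relatively generic analytic structures}

\subsection{Laufer's deformations and the working definition}
Start with any resolution with graph $\cT$, a cycle $Y\ge0$ on it, and a large cycle $N\ge Y$. Let $\theta_{N,Y}$ be the sheaf of vector fields on $N$ which vanish on $Y$. We use the following results of Laufer \cite{La1}, which are recalled in \cite[\S4]{N1}. There is a locally trivial deformation $\lambda\colon\mathcal N\to Q$ of $N$, fixing $Y$, over a small ball, whose Kodaira--Spencer maps $T_qQ\to H^1(\theta_{N_q,Y})$ are all onto. Such a deformation is complete at every point. Each fibre $N_q$ lies on a unique resolution $\tX_q$ with graph $\cT$.

The transition maps between local trivializations of $\lambda$ preserve every $E_v$ and are the identity on $Y$. So they multiply a local equation of $E_v$ by a unit which is well defined on $N-E$ and equals $1$ on $W$. Hence a natural line bundle continues to natural line bundles on all $\tX_q$. Their restrictions to $N_q-E$ form a holomorphic family, which is constant on $W$.

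As in \cite{NN2,N1}, genericity refers to a finite set $\Lambda$ of natural line bundles. A statement about $\cL$ will involve only bundles $\cL(-l)$, $l\ge 0$, where by (F3) the cycle $l$ is bounded in terms of $\cT$ and $c_1(\cL)$. We always assume that these belong to $\Lambda$.

By (F3) there is a cycle $B\ge E$ with $H^1(\tX_q,\cM(-B))=0$ for all $q$ and all $\cM\in\Lambda$. We choose $B$ above any given cycle $Z$ under discussion, and take $N\ge B+E$. Then $\cM$ and $\cM|_B$ have the same $H^1$ and the same base points.

\begin{definition}\label{def:gen}
The resolution $\tX=\tX_q$ is \emph{relatively generic} with respect to $Y$ if the following hold near $q$.

(i) The numbers $h^0(Z,\cM)$, for $\cM\in\Lambda$ and $0<Z\le B$, are constant.

(ii) There are finitely many disjoint holomorphic sections of $\lambda$ such that each of the following sets is a union of some of them: the nodes, the base points of any admissible $\cM\in\Lambda$, and its inherited base points.
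\end{definition}

Both conditions hold on a dense open subset of $Q$. For (i) this is semicontinuity. Where (i) holds, Grauert's base change theorem shows that the sets in (ii) are analytic and finite over the base, and it remains to avoid the branch locus of their union.

The setting of \cite[\S6]{N1} is $Y=Y_1+\sum E_u$, where $Y_1$ is a very large cycle on $\cT_1$ and $u$ runs over the neighbours of $\cT_1$. In that case $\cM|_W$ and $\cM|_{\tX_1}$ have the same $h^1$ and the same base points for $\cM\in\Lambda$.

\subsection{First order properties}
From here to the end of Section 6, $\tX$ is relatively generic. If a section $f$ vanishes at $p$, we write $\partial_\nu f$ for its derivative along a tangent vector $\nu$ at $p$.

\begin{proposition}\label{prop:first}
Let $\xi=(\xi_{ij})$ be a cocycle of $\cF$ for a Stein cover $\{U_i\}$.

(a) Let $\cM\in\Lambda$ and $f\in H^0(Z,\cM)$, where $Z\le B$ or $Z=\tX$. Then $\nabla_{\xi_{ij}}f=f_j-f_i$ for some cochain $(f_i)$ of $\cM|_Z$.

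(b) Let $p\in E$, and consider the admissible $\cM\in\Lambda$ which have a base point at $p$. There is a vector $\nu(\xi)$, tangent to $E$ at $p$, such that
\[
f_i(p)=-\partial_{\nu(\xi)}f\qquad(p\in U_i)
\]
for all these $\cM$, all $f\in H^0(\tX,\cM)$ and all cochains as in (a). One can take $\nu(\xi)=0$ if $p$ is a node, or an inherited base point of one of these bundles.
\end{proposition}

\begin{proof}
(a) Since $Y\le W+E$, the cocycle $\xi$ defines a class in $H^1(\theta_{N,Y})$. Choose a vector of $T_qQ$ which maps to it. Over this vector, $\mathcal N$ is isomorphic to the space glued from the pieces $(N\cap U_i)\times\operatorname{Spec}\C[\epsilon]$ by the maps $1+\epsilon\xi_{ij}$, where $\epsilon^2=0$. The isomorphism is compatible with the trivialization of $Y$. The family of bundles $\cM|_B$ is glued by $1+\epsilon\nabla_{\xi_{ij}}$. This is clear for $\cO(-l)$, and follows for its roots from the definition of $\nabla$.

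For $Z\le B$, condition (i) and base change show that $f$ extends to a section of the family near $q$. To first order the extension is $f+\epsilon f_i$ on $U_i$, and the gluing condition is the required identity. The case $Z=\tX$ follows from $H^1(\tX,\cM)=H^1(B,\cM)$.

(b) By (ii), $p$ extends to a section of $\lambda$ consisting of base points of all the bundles considered. To first order this section is $p+\epsilon\nu$, with $\nu$ tangent to $E$. The vector $\nu$ does not depend on the chart, since the $\xi_{ij}$ vanish on $E$. Nodes are constant in each chart, and inherited base points are constant in $Y\times Q$, so $\nu=0$ in these two cases.

The extension of $f|_B$ vanishes along the section, which gives $f_i(p)+\partial_\nu f=0$. Any other cochain as in (a) differs from this one, on $B$, by a global section of $\cM|_B$. Such a section vanishes at $p$.
\end{proof}

\section{Cohomological invariants}

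\begin{lemma}\label{lem:van}
Let $\cL$ be natural, and let $Z$ be a positive cycle or $\tX$. Assume that $a_v\ne0$ whenever $Z_v>W_v$, and that some $f\in H^0(Z,\cL)$ is nonzero on every $E_v\subset|Z|$. Then $H^1(\cL(-W))\to H^1(Z,\cL)$ is zero, and
\[
h^1(Z,\cL)=h^1(\min(Z,W),\cL).
\]
In particular, $\fh(\cL)=\chi_W(\cL)$ if $\cL$ is admissible.
\end{lemma}

\begin{proof}
Put $\mathcal G=\cO(-W)\cdot\cL|_Z$. By \eqref{eq:onto} and (F1), $\nabla f$ maps $H^1(\cF)$ onto $H^1(\mathcal G)$. So $H^1(\mathcal G)\to H^1(Z,\cL)$ is zero by Proposition \ref{prop:first}(a). The quotient $\cL|_Z/\mathcal G$ maps onto $\cL|_{\min(Z,W)}$ with finitely supported kernel, and the equality follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
1) For $l\ge0$, \eqref{eq:h} gives $\fh(\cL)\le\fh(\cL(-l))\le\chi_W(\cL(-l))$. The first inequality is an equality exactly when $l\le F$, where $F$ is the fixed part of $\cL$. By assumption $\cL(-F)$ is admissible, so the second is an equality for $l=F$. Both claims follow.

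2) Apply 1) to $\cO(-E)$. Its sections form the maximal ideal, so $\fh(\cO(-E))=\fh(\cO)+1=1-p_g$.
\end{proof}

The excluded bundles satisfy $h^1(\cO(l))=p_g+\chi(-l)$ by \eqref{eq:h}. So the cohomology of all natural line bundles is determined. The corresponding result of \cite[\S7]{N1} on cycles extends in the same way.

\begin{theorem}\label{th:cycles}
Let $Z>0$, and let $\cL$ be natural with $c_1(\cL)=-l'$. Assume that $a_v+k\ne0$ for all $v$ and all integers $0\le k<Z_v-W_v$. Then
\[
h^1(Z,\cL)=\chi(l')-\min_{0\le l\le Z}\big\{\chi(l'+l)-h^1(\min(Z-l,W),\cL(-l))\big\}.
\]
\end{theorem}

\begin{proof}
For $0\le l\le Z$ we have
\[
h^0(Z,\cL)\ge h^0(Z-l,\cL(-l)),\qquad h^1(Z-l,\cL(-l))\ge h^1(\min(Z-l,W),\cL(-l)).
\]
With Riemann--Roch this gives the inequality $\ge$. Choose $l$ maximal such that the first relation is an equality. Then either $l=Z$, or a general section of $\cL(-l)|_{Z-l}$ is nonzero on every component. By Lemma \ref{lem:van} the second relation is an equality too.
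\end{proof}

\begin{remark}
This argument also extends \cite[Theorem A]{N1} to arbitrary links. On any resolution, let $W\le Z$ be any cycle, and let $\cL$ be general in a component of a fibre of $\operatorname{Pic}(Z)\to\operatorname{Pic}(W)$. Sections then extend along $\cL\otimes\exp(t\xi)$ for $\xi\in H^1(\cO(-W))$. Multiplication by $f$ replaces $\nabla f$ in Lemma \ref{lem:van}, and the formula of Theorem \ref{th:cycles} holds with no condition on $l'$.
\end{remark}

\begin{lemma}\label{lem:tv}
Let $\cL$ be admissible. Then $t_v>0$ if and only if $H^0(\cL)\to H^0(E_v,\cL)$ has rank one. In that case, if $\cL(-A^v)$ is the mobile part of $\cL(-E_v)$, then $t_v$ is the $E_v$-coefficient of $A^v$.
\end{lemma}

\begin{proof}
By \eqref{eq:h} and Lemma \ref{lem:van},
\[
\dim H^0(\cL)/H^0(\cL(-A))\le\chi_W(\cL(-A))-\chi_W(\cL),
\]
with equality if $\cL(-A)$ is admissible. If $A\ge E_v$ and the right side is $1$, then $H^0(\cL(-A))=H^0(\cL(-E_v))$ has codimension one, and $A\le A^v$. Conversely, if the rank is one, the right side is $1$ for $A=A^v$.
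\end{proof}

It follows that $t_v^+$ is finite: $t_v^+\le l_v$ whenever $l\ge0$ and $\cL(-l)$ is globally generated of positive degree on $E_v$. In the setting of \cite{N1}, the number $\chi(l')-h^1(\tX_1,\cL)$ lies between $\fh(\cL)$ and $\chi_W(\cL)$. So it can replace $\chi_W$ in the proofs of Theorem A and Lemma \ref{lem:tv}, and it defines the same $t_v$.

\section{Base points of natural line bundles}

Let $p$ be a base point of an admissible bundle $\cL$, and put $\cK=\cL(-W)\cap\fm_p\cL$. By Lemma \ref{lem:van}, every cocycle $c$ of $\cK$ has the form $c_{ij}=s_j-s_i$ for a cochain $(s_i)$ of $\cL$. Define
\[
\phi_{\cL}\colon H^1(\cK)\to\cL|_p,\qquad \phi_{\cL}(c)=s_i(p)\quad(p\in U_i).
\]
This is well defined, because local sections of $\cK$ and global sections of $\cL$ vanish at $p$.

For $f\in H^0(\cL)$ the map $\nabla f$ takes values in $\cK$, since both $f$ and the vector fields of $\cF$ vanish at $p$. Proposition \ref{prop:first}(b) now reads
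\begin{equation}\label{eq:vel}
\phi_{\cL}(\nabla_\xi f)=-\partial_{\nu(\xi)}f .
\end{equation}

\begin{lemma}\label{lem:move}
Let $p$ be a new base point of $\cL$. Then $p$ is not a node, and it is not an inherited base point of any admissible $\cM\in\Lambda$. If $f\in H^0(\cL)$ is nonzero on every component of $E$, then $f|_E$ has a simple zero at $p$.
\end{lemma}

\begin{proof}
The sheaf $\cL/\cK$ is $\cL|_W$ if $p\in|W|$, and $\cL|_W\oplus\cL|_p$ otherwise. As $p$ is new, in both cases it has a global section which is nonzero at $p$. The functional $\phi_\cL$ is nonzero on the coboundary of this section.

By \eqref{eq:onto} and (F1), $\nabla f$ maps $H^1(\cF)$ onto $H^1(\cK)$. So the left side of \eqref{eq:vel} is nonzero for some $\xi$. All three claims now follow from Proposition \ref{prop:first}(b).
\end{proof}

\begin{lemma}\label{lem:rank}
If $p\in E_v$ is a new base point of $\cL$, then $\cL$ satisfies $(*_v)$.
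\end{lemma}

\begin{proof}
The degree on $E_v$ is positive, since $E_v$ is not fixed. Let $V\subset H^0(\cL)$ consist of the sections whose restriction to $E_v$ vanishes at $p$ to order at least two. By Lemma \ref{lem:move}, $V$ is a hyperplane, and each of its elements vanishes on some component of $E$. A vector space is not a finite union of proper subspaces, so $V=H^0(\cL(-E_w))$ for some $w$.

Let $\cM=\cL(-A)$ be the mobile part of $\cL(-E_w)$. It is admissible, and $H^0(\cM)=V$. Suppose that $A_v=0$. Then $\cM=\cL$ near $p$, so $p$ is a base point of $\cM$. By Lemma \ref{lem:move} it is a new one. But no section of $\cM$ has a simple zero at $p$ on $E_v$, which contradicts Lemma \ref{lem:move} for $\cM$.

Hence $A\ge E_v$ and $V=H^0(\cL(-E_v))$. Lemma \ref{lem:tv} gives $t_v>0$.
\end{proof}

The next lemma gives the exactness outside the fixed part.

\begin{lemma}\label{lem:key}
If two admissible bundles $\cL$ and $\cM$ have a common base point $p\in E_v\setminus|W|$, then their $E_v$-coefficients are equal.
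\end{lemma}

\begin{proof}
Call the coefficients $a$ and $b$. The point $p$ is new for both bundles. Let $x$ be a local equation of $E$ at $p$, and trivialize the bundles by the generators $x^a$ and $x^b$. Take general sections $f$ of $\cL$ and $g$ of $\cM$. By Lemma \ref{lem:move} we may complete $x$ to coordinates $(x,y)$ and rescale $g$ so that
\[
f=y\cdot x^a,\qquad g=w(x,y)\cdot x^b,\qquad w(0,y)=y+O(y^2).
\]

Put $R=\cO_{\tX,p}[1/y]$. The curve $D=\{y=0\}$ is closed in the germ $\tX$ and meets $E$ only at $p$. For a torsion free coherent sheaf $\mathcal G$, polar parts along $D$ give a connecting map $\mathcal G_p[1/y]\to H^1(\mathcal G)$, functorial in $\mathcal G$.

Since $p\notin|W|$, we have $\cK_p[1/y]=R\cdot x^a$. Composing the connecting map with $\phi_\cL$ gives a linear functional $\Phi\colon R\to\C$. By the definition of $\phi_\cL$, we have $\Phi(s)=s(p)$ for $s\in\cO_{\tX,p}$. Since $H^1(\cL(-B))=0$, we also have $\Phi(x^nR)=0$ for $n=B_v$. In the same way $\cM$ gives a functional $\Psi$ with these two properties.

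The stalk $\cF_p$ is generated by $x\partial_x$ and $x\partial_y$. For $\alpha,\beta\in R$, apply \eqref{eq:vel} to the class $\xi$ of $\alpha x\partial_x+\beta x\partial_y$, for both $f$ and $g$. The two right sides agree, because $\nu(\xi)$ is tangent to $E$. Therefore
\begin{equation}\label{eq:PhiPsi}
\Phi(a\alpha y+\beta x)=\Psi\big(\alpha(bw+xw_x)+\beta xw_y\big).
\end{equation}
Taking $\alpha=x\gamma$ and $\beta=-ay\gamma$ gives
\[
\Psi(x\gamma J)=0\quad\text{for all }\gamma\in R,\qquad\text{where } J=bw+xw_x-ayw_y .
\]
Suppose that $a\ne b$. Then $J(0,y)=(b-a)y+O(y^2)$ is a unit of $R/xR$, so $J$ is a unit of $R/x^nR$. Hence $\Psi(xR)=0$. Now \eqref{eq:PhiPsi} with $\alpha=1/y$ and $\beta=0$ gives
\[
a=\Phi(a)=\Psi\big(b\,w(0,y)/y\big)=b,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lem:move}, $p$ is a smooth point of $E$, and a general section $f$ of $\cL$ gives a coordinate $y$ which completes a local equation $x$ of $E$. The base ideal contains $y$ and has finite colength, so it is $(x^{t_p},y)$. Together with Lemma \ref{lem:rank} this proves 1).

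Let $\cM$ be the mobile part of $\cL(-E_v)$. By Lemma \ref{lem:tv} we have $H^0(\cL)=\C f\oplus H^0(\cM)$, and $\cM=x^{t_v}\cL$ near $p$. Thus $t_p\ge t_v$, with equality if and only if $p$ is not a base point of $\cM$. The $E_v$-coefficients of $\cL$ and $\cM$ differ by $t_v>0$, so Lemma \ref{lem:key} proves 3).

Let $\cM'$ be the mobile part of $\cL(-t_v^+E_v)$, which is $x^{t_v^+}\cL$ near $p$. The point $p$ is not an inherited base point of $\cM'$ by Lemma \ref{lem:move}, and it is not a new one by Lemma \ref{lem:rank}. So $t_p\le t_v^+$, which completes 2).

Finally, if $(*_v)$ holds, then all zeros of $f|_{E_v}$ are base points by Lemma \ref{lem:tv}. If none of them is inherited, they are simple by Lemma \ref{lem:move}.
\end{proof}

\section{Bounds for the multiplicity}

\begin{proof}[Proof of Theorem C]
All base points of $\cL=\cO(-Z_{max})$ are new. If $(*_v)$ fails, then $E_v$ carries no base point, and $v$ contributes zero to both sums. If $(*_v)$ holds, then $E_v$ carries $-(Z_{max},E_v)$ base points, each with $t_v\le t_p\le\bar t_v$. The first two inequalities follow from \eqref{eq:mult}.

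For the last one it suffices to prove $t_v^+\le j:=(Z_{max})_v$ when $(*_v)$ holds. Let $p\in E_v$ be a base point and $f$ a general section of $\cL$. Then $f^2$ is a section of $\cL(-jE_v)$ whose restriction to $E_v$ is nonzero and has a double zero at $p$. If the mobile part of $\cL(-jE_v)$ satisfied $(*_v)$, all its sections would vanish doubly at $p$ on $E_v$. By Lemma \ref{lem:move} such a base point could be neither inherited nor new. Hence $t_v^+\le j$.
\end{proof}

The constant $2$ is attained by simple elliptic singularities of degree one. Taking $Y=E$, so that $W=0$ and $\chi_W=\chi$, we find that the formula of \cite{NNM} needs no genericity of the exceptional curve.

\begin{corollary}
Prescribe the reduced curve $E$ arbitrarily, including the moduli of its components and the positions of its nodes. A singularity which is generic among those with this curve and a given graph has multiplicity $-Z_{max}^2-\sum_vt_v(Z_{max},E_v)$, where $Z_{max}$ and $t_v$ are computed from $\chi$.
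\end{corollary}

\section{Examples where the lower bound is not attained}

In this section we prove Theorem D.

\subsection{The graph and the fixed subsingularity}
All curves of $\cT$ are rational. The central curve $E_0$ has self-intersection $-k$, where $k=2m+1$. Two legs consist of single $(-2)$-curves $E_u$ and $E_w$. There are $4m$ further legs. Each consists of a curve $E_i$ meeting $E_0$ and an end curve $E_i'$, with self-intersections $-e$ and $-e'$. We take $m$ legs of each of the types
\[
\text{I: }(e,e')=(2,6),\qquad \text{II: }(2,5),\qquad \text{III: }(3,4),\qquad \text{IV: }(3,3).
\]
The graph is negative definite, since
\[
k-1-m\big(\tfrac6{11}+\tfrac59+\tfrac4{11}+\tfrac38\big)=\tfrac{127}{792}\,m>0 .
\]
Let $\cT_1=\cT\setminus\{u\}$.

Choose distinct points $p_i\in\C$, one for each of the $4m+2$ legs, with $p_u=0$. Let $\tX_1$ be the standard $\C^*$-equivariant plumbing. Near $E_0=\{x=0\}$ it has the charts $(x,y)$ and $(xy^k,1/y)$. For $i\ne u$ the curve $E_i$ is $\{y=p_i\}$, and the further charts along its leg are
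\[
(x_1,y_1)=\big(1/x,\;x^e(y-p_i)\big),\qquad (x_2,y_2)=\big(x_1y_1^{e'},\;1/y_1\big),
\]
with $E_i'=\{x_1=0\}$. For $i=w$ only the first of these is used, with $e=2$. The cut is $\{y=0\}$.

Let $\tX$ be \emph{any} resolution with graph $\cT$ which contains $\tX_1$ and in which $E_u$ meets $\tX_1$ in this cut.

\subsection{Functions of small order}
We filter functions by their order along $E_0$, as in \cite{P,Ne}. Let $z_n$ be the least cycle with $E_0$-coefficient $n$ such that $(z_n,E_v)\le0$ for all $v\ne0$. Its coefficients are $n_u=n_w=\lceil n/2\rceil$ on the short legs. On a long leg they are $n_i=\lceil ne'/(ee'-1)\rceil$ and $\lceil n_i/e'\rceil$.

The degree of $\cO(-z_n)$ on $E_0$ is therefore $d_n=m\varepsilon_n$ for even $n$, and $d_n=m\varepsilon_n-1$ for odd $n$, where
\[
\varepsilon_n=2n-\lceil 6n/11\rceil-\lceil 5n/9\rceil-\lceil 4n/11\rceil-\lceil 3n/8\rceil .
\]
Direct evaluation gives
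\[
\varepsilon_n=-2\ \ (n=1,2,3,4,6),\qquad \varepsilon_n=0\ \ (n=5,\ 7\le n\le15,\ n=17),\qquad \varepsilon_{16}=\varepsilon_{18}=2 .
\]
For $n\ge19$ we have $\varepsilon_n>127n/792-4>-1$. Thus
\begin{equation}\label{eq:dn}
d_n<0\ \ (1\le n\le7),\qquad d_9=d_{11}=-1,\qquad d_8=d_{10}=d_{12}=0,\qquad d_n\ge-1\ \ (n\ge8).
\end{equation}

Laufer's algorithm leads from $z_n+E_0$ to $z_{n+1}$. On each leg it adds nothing, or $E_i$, or $E_i$ followed by $E_i'$. Each added curve has intersection number $1$ with the current cycle, so each step has quotient $\cO_{\mathbb P^1}(-1)$. Hence $\cO(-z_n-E_0)$ and $\cO(-z_{n+1})$ have the same cohomology.

By \eqref{eq:dn}, the map $H^1(\cO(-z_{n+1}))\to H^1(\cO(-z_n))$ is onto for $n\ge8$. So (F2) gives
\begin{equation}\label{eq:h1zero}
H^1(\tX,\cO(-z_n))=0\qquad(n\ge8).
\end{equation}
Since $z_1=E$, it follows from \eqref{eq:dn} and \eqref{eq:h1zero} that
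\begin{equation}\label{eq:max}
\fm_{X,o}=\C f_8\oplus\C f_{10}\oplus\C f_{12}\oplus H^0(\cO(-z_{13})),
\end{equation}
where $f_n$ is a section of $\cO(-z_n)$ which generates this bundle along $E_0$.

The table lists the coefficients of $z_n$ and the degrees of $\cO(-z_n)$ on the pair $E_i,E_i'$. The degrees on $E_u$ and $E_w$ are zero for even $n$.
\[
\begin{array}{c|cccc|ccc}
 &\multicolumn{4}{c|}{\text{coefficients}}&\multicolumn{3}{c}{\text{degrees}}\\
\text{type}&z_8&z_9&z_{10}&z_{12}&n=8&n=10&n=12\\ \hline
\text{I}&5,1&5,1&6,1&7,2&1,1&1,0&0,5\\
\text{II}&5,1&5,1&6,2&7,2&1,0&0,4&0,3\\
\text{III}&3,1&4,1&4,1&5,2&0,1&1,0&1,3\\
\text{IV}&3,1&4,2&4,2&5,2&0,0&0,2&1,1
\end{array}
\]
In particular, $-z_8^2=m(5+1+5+1)=12m$.

\subsection{The zeros of $f_8$, $f_{10}$ and $f_{12}$}
Let $n\in\{8,10,12\}$. Since $d_n=0$, the function $x^n\prod_i(y-p_i)^{n_i}$ generates $\cO(-z_n)$ near the whole of $E_0$. After scaling $f_n$ we can write
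\[
f_n=x^n\prod_i(y-p_i)^{n_i}\cdot s,\qquad s=1+x\,h_n(y)+O(x^2),
\]
with $s$ holomorphic near $E_0$. Hence $h_n$ is a polynomial of degree at most $k=2m+1$.

Let $i\ne u$, and let $\delta\in\{0,1\}$ be the degree of $\cO(-z_n)$ on $E_i$. In the chart $(x_1,y_1)$, the section $f_n|_{E_i}$ is a nonzero constant times $x_1^{\delta}s$. So $s|_{E_i}$ is a polynomial in $x$ of degree at most $\delta$. If $\delta=0$, then $h_n(p_i)=0$. If $\delta=1$, the only zero of $f_n|_{E_i}$ is
\begin{equation}\label{eq:zero}
x_1=-h_n(p_i).
\end{equation}

On a neighbourhood of the $(-2)$-curve $E_u$, the bundle $\cO(-2E_0-E_u)$ has degree zero and is therefore trivial. Near $E_0\cap E_u$, write a generator as $G=x^2y\,\rho(x,y)$ with $\rho$ a unit, and put
\[
\tau=\partial_x\log\rho(0,0).
\]
The function $f_n/G^{n/2}$ is holomorphic near $E_u$, hence constant on $E_u$. This gives $h_n(0)=n\tau/2$.

We now know $h_n$ at $2m+2$ points. Let $\Pi_{\rm I},\dots,\Pi_{\rm IV}$ be the products of the factors $1-y/p_i$ over the legs of each type, and let $\Pi_w=1-y/p_w$. Then
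\begin{equation}\label{eq:hn}
h_8=4\tau\,\Pi_w\Pi_{\rm III}\Pi_{\rm IV},\qquad
h_{10}=5\tau\,\Pi_w\Pi_{\rm II}\Pi_{\rm IV},\qquad
h_{12}=6\tau\,\Pi_w\Pi_{\rm I}\Pi_{\rm II}.
\end{equation}

If $\tau\ne0$, none of the three sections vanishes at a node. So the three bundles have no fixed components, and $Z_{max}=z_8$.

If $\tau=0$, then $f_8$ vanishes at $E_i\cap E_i'$ for a leg of type II, and hence on $E_i'$. By \eqref{eq:max} this curve is a fixed component of $\cO(-z_8)$. By \eqref{eq:h}, the number $h^1(\cO(-z_8-E_i'))$ is then larger than for $\tau\ne0$. Regluing the neighbourhood of $E_u$ by $(x,y)\mapsto(x,y\exp(\beta x))$ is a deformation fixing $Y=Y_1+E_u$, and it replaces $\tau$ by $\tau+\beta$. By completeness and condition (i), a relatively generic $\tX$ has $\tau\ne0$. We assume this from now on.

\subsection{The multiplicity and the two bounds}
The zeros of $f_8$ on $E$ are one point $P_i$ on each $E_i$ of type I or II, and one point on each $E_i'$ of type I or III. The latter are not base points, since $f_{10}$ generates $\cO(-z_{10})=\cO(-z_8)$ there. Each $P_i$ is a base point by \eqref{eq:max}, and $f_8|_{E_i}$ has a simple zero at it.

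On these curves $E_i$, the cycles $z_{10}-z_8$ and $z_{12}-z_8$ have coefficients $1$ and $2$. By \eqref{eq:max}, the mobile parts of $\cO(-z_8-E_i)$ and $\cO(-z_8-2E_i)$ are $\cO(-z_{10})$ and $\cO(-z_{12})$. Also, the sections of $\cO(-z_{10})$ restrict to $E_i$ with rank one. Lemma \ref{lem:tv} and the table give
\[
t_i=1,\ \ t_i^+=2\quad\text{(type I)},\qquad\qquad t_i=t_i^+=1\quad\text{(type II)}.
\]
No other curve carries a base point, so no other vertex satisfies $(*_v)$. The bounds of Theorem C are therefore $14m$ and $15m$.

For type II we have $f_{10}(P_i)\ne0$, so $t_{P_i}=1$. For type I we have $f_{12}(P_i)\ne0$. So $t_{P_i}=2$ if $f_{10}(P_i)=0$, and $t_{P_i}=1$ otherwise. By \eqref{eq:zero} and \eqref{eq:hn}, for type I,
\begin{equation}\label{eq:cond}
t_{P_i}=2\iff 4\,\Pi_{\rm III}(p_i)=5\,\Pi_{\rm II}(p_i).
\end{equation}
The gluing parameter $\tau$ has cancelled, so this is a condition on $\tX_1$ and the cut alone.

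Choose $\Pi_{\rm II}=1+3y^m$ and $\Pi_{\rm III}=1+4y^m$. Then \eqref{eq:cond} becomes $p_i^m=1$. Choose the remaining points so that exactly $j$ of those of type I are $m$-th roots of unity. By \eqref{eq:mult},
\[
\mult(X,o)=12m+2m+j .
\]

\subsection{Base point freeness on $\tX_1$}
The restrictions of global sections generate $\cO_{\tX_1}(-z_8)$ away from the points $P_i$. Put $z=z_9-E_u\ge z_8$. The bundle $\cO(-z)$ has degree zero on $E_0$ and on the curves $E_i$ of types I and II.

By \eqref{eq:h1zero} we have $H^1(\tX,\cO(-z_9-E_0))=0$. By (F1) and (F2), this group maps onto $H^1(\tX_1,\cO(-z_9-E_0))$, which maps onto $H^1(\tX_1,\cO(-z-E_0))$. So $\cO_{\tX_1}(-z)$ has a section which generates it along $E_0$, and hence along these $E_i$. Since $z=z_8$ near each $P_i$, the bundle $\cO_{\tX_1}(-z_8)$ has no base points. This completes parts 2) and 3) of Theorem D.

\subsection{The cohomological data}
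Part 1) is a version of Pinkham's computation \cite{P}. Start with any $z\in L'$ and repeat the following step. If $(z,E_v)>0$ for some vertex $v$ of $\cT_1$, add such an $E_v$ to $z$. Otherwise add $E_v=E_0$. We claim that at each step
\[
H^0(\tX_1,\cO(-z))\to H^0(E_v,\cO(-z))
\]
is onto.

In the first case the target is zero. In the second case let $n$ and $n_i$ be the coefficients of $z$ on $E_0$ and $E_i$. The charts above show that
\[
x^n\prod_i(y-p_i)^{n_i}\,P(y),\qquad \deg P\le-(z,E_0),
\]
are sections of $\cO_{\tX_1}(-z)$, and they span the target. If the exponents are not integers, one applies this to a power and uses that $\operatorname{Pic}(\tX_1)$ is torsion free.

Along the sequence all coefficients on $\cT_1$ tend to infinity. By (F2), $h^1(\cO_{\tX_1}(-z))$ is therefore the sum, over all steps, of the numbers $h^1$ of the restrictions to $E_v\cong\mathbb P^1$. This sum depends only on the graph and on $z$. Theorem D is proved.\qed

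\begin{remark}\label{rem:cuts}
Generic cuts do not restore equality. Let $m\ge2$, keep $\Pi_{\rm II}$ and $\Pi_{\rm III}$, and take $\Pi_{\rm I}=1-y^m$ and $\Pi_{\rm IV}=1+y^m$. Then $\sum1/p_i=0$ over the legs of each type. Allow any cut $y=\gamma(x)=\sigma x+O(x^2)$. Write $G=x^2(y-\gamma)\rho$ and put $\tau=\frac d{dx}\log\rho(x,\gamma(x))|_{x=0}$.

Now $s=(1-\gamma/y)^{n/2}\tilde s$, with $\tilde s$ holomorphic near $E_0$. The constancy of $f_n/G^{n/2}$ on $E_u$ gives
\[
h_n=\tfrac n2\big(-\sigma/y+\tau+\sigma/p_w\big)+O(y).
\]
So \eqref{eq:hn} holds with $\tau-\sigma/y$ in place of $\tau$. For general $\tau$ the arguments of 7.4 and 7.5 are unchanged, and the multiplicity is $15m$.

Blow up $E_0\cap E_u$, which is not a base point, and include the new curve in $\cT_1$. Every cut on the new curve is the strict transform of some $y=\gamma(x)$. For this pair of graphs, and for every cut, the relatively generic multiplicity is $15m$, while the lower bound is $14m$.
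\end{remark}

\end{document}
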